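\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\def\PP{\mathbb{P}}
\def\KK{\mathbb{K}}
\def\LL{\mathbb{L}}
\def\ZZ{\mathbb{Z}}
\def\pp{{\mathfrak{p}}}
\def\qq{{\mathfrak{q}}}
\def\mm{\mathfrak{m}}
\def\bb{\mathfrak{b}}
\def\Bc{\mathcal{B}}
\def\Cc{\mathcal{C}}
\def\Dc{\mathcal{D}}
\def\Fc{\mathcal{F}}
\def\Gc{\mathcal{G}}
\def\Kc{\mathcal{K}}
\def\Mc{\mathcal{M}}
\def\Oc{\mathcal{O}}
\def\Pc{\mathcal{P}}
\def\Vc{\mathcal{V}}
\def\Zc{\mathcal{Z}}
\def\Ot{\widetilde{O}}
\def\SRes{\mathrm{SRes}}
\def\Sym{\mathrm{Sym}}
\def\ord{\mathrm{ord}}
\def\Kadj{K^{\mathrm{adj}}}
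\def\Kdet{K^{\mathrm{det}}}

\title[On the adjoint part of the moving curve ideal]{On the adjoint part of the moving curve ideal of a rational plane curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an arbitrary birational parametrization of a rational plane curve, the moving curves of any degree $\nu\geq 1$ in the parameters that consist of adjoints of index $\nu$ are described by determinants. All the moving curves of degree $\nu$ are of this kind if and only if the curve has no point of multiplicity $\geq\nu+2$. Beyond an explicit degree, the codimension of the adjoint moving curves is a constant, and the values it can take for given multiplicities are determined exactly. The case $\nu=1$ answers a question of Cox on adjoint pencils and proves a conjecture of Cortadellas Ben\'itez and D'Andrea.
\end{abstract}

\maketitle

\section{Introduction}

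Let $\KK$ be an algebraically closed field, of any characteristic, and set $R=\KK[X_1,X_2]$ and $A=\KK[T_1,T_2,T_3]$. Consider three forms $g_1,g_2,g_3\in R$ of degree $d\geq 3$, without common factor, such that the map
\begin{eqnarray*}
 \PP^1 & \xrightarrow{\phi} & \PP^2 \\
(X_1:X_2) & \mapsto & (g_1:g_2:g_3)
\end{eqnarray*}
is birational onto its image $\Cc$. A bi-homogeneous polynomial in $R\otimes_\KK A$ is a \emph{moving curve following $\phi$} if it vanishes under the substitution $T_i\mapsto g_i$. These polynomials span the \emph{moving curve ideal} $K$, which defines the Rees algebra of $(g_1,g_2,g_3)$. We write $K_{\nu,\ell}$ for its part of degree $\nu$ in the $X_i$'s and $\ell$ in the $T_i$'s, and $K_\nu$ for the graded $A$-module $\bigoplus_\ell K_{\nu,\ell}$. The $R$-module $\bigoplus_\nu K_{\nu,1}$ is free. A basis $p,q$ of it, called a $\mu$-basis, has degrees $\mu$ and $d-\mu$ with $1\leq\mu\leq d-\mu$.

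Throughout, sums indexed by $\pp$ run over all the singular points of $\Cc$, including the infinitely near ones, and $m_\pp$ is the multiplicity at $\pp$. We put $n_+=\max(n,0)$, and $\binom n2=0$ if $n<2$. Let $\pi:Y\to\PP^2$ be the composition of the blow-ups of these points, let $E_\pp\subset Y$ be the total transform of the exceptional curve of $\pp$, and let $H$ be the pull-back of a line.

\begin{definition}
Let $\nu\geq 1$. A form in $A$ is an \emph{adjoint of index $\nu$} if its pull-back to $Y$ vanishes on the divisor
$$W_\nu=\sum_\pp (m_\pp-\nu)_+E_\pp .$$
An element of $K_{\nu,\ell}$ is an \emph{adjoint moving curve} if its $\nu+1$ coefficients in $A_\ell$ are adjoints of index $\nu$. These elements span a graded submodule $\Kadj_\nu\subset K_\nu$.
\end{definition}

In the language of \cite{Casas}, an adjoint of index $\nu$ goes through each $\pp$ with virtual multiplicity $(m_\pp-\nu)_+$. Index 1 gives the usual adjoint curves, so $\Kadj_1$ consists of the \emph{adjoint pencils} that follow $\phi$.

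\subsection*{Content of the paper}
The comparison of $K_1$ and $\Kadj_1$ was proposed by Cox \cite[Conjecture 3.8]{Cox}. In the form recalled in \cite[\S 2]{CD15}, his conjecture says that for $\mu\geq 2$ the minimal generators of $K$ of bi-degree $(1,d-2)$ or $(1,d-1)$ can be chosen to be adjoint pencils. Bus\'e \cite[\S 4]{Buse} constructed $d-2$ adjoint pencils from the subresultants of $p$ and $q$. He also proved that \emph{every} element of $K_{1,d-2}$ and $K_{1,d-1}$ is adjoint when a certain determinantal locus is empty. This stronger property does not always hold. Cortadellas Ben\'itez and D'Andrea studied its failure for $\mu=2$ \cite{CD14} and for monomial curves \cite{CD15}, and they conjectured that the dimension of $K_{1,\ell}/\Kadj_{1,\ell}$ is always independent of $\ell\geq d-2$ \cite[Conjecture 2.7]{CD15}.

Determinantal elements of $K_\nu$ are constructed in \cite[\S 2]{Buse} for all $\nu\leq d-2$. However, for $\mu\geq3$ and $2\leq\nu\leq d-\mu-2$, the depth conditions under which they are shown there to be generators can never hold in $A$. Generators of $K_\nu$ for $\nu\geq\mu-1$ were found later by other methods \cite{KPU,Madsen}, and the case $d=2\mu$, $\nu=\mu-2$ is related to the points of multiplicity $\mu$ in \cite[\S 6]{KPU}.

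Here we compare $K_\nu$ and $\Kadj_\nu$ for every $\phi$ and every $1\leq \nu\leq d-2$. Set
$$\ell_\nu=2+(\mu-\nu-1)_++(d-\mu-\nu-1)_+,$$
so that $\ell_\nu=d-2\nu$ when $\nu<\mu$. Our main result, Theorem \ref{thm:main}, identifies $\Kadj_\nu$ with the saturation of the module generated by the determinantal moving curves of Section \ref{sec:det}, and shows that the two modules agree in degrees $\geq\ell_\nu$. It also gives
\begin{equation}\label{eq:codim}
\dim_\KK K_{\nu,\ell}/\Kadj_{\nu,\ell}=\delta_\nu(\phi)+(\nu-1)\sum_\pp\binom{m_\pp-\nu}{2}\quad\text{for all }\ell\geq\ell_\nu-1,
\end{equation}
where $\delta_\nu(\phi)$, defined below, is a sum of local invariants. The right side vanishes if and only if $\Cc$ has no point of multiplicity $\geq\nu+2$. For $\nu=1$ we deduce that Bus\'e's hypothesis is necessary as well as sufficient, that the conjecture of \cite{CD15} is true, and that Cox's conjecture, in the form stated above, holds with no hypothesis on the singularities.

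The number $\delta_\nu(\phi)$ is not a function of the multiplicities. In Section \ref{sec:delta} we prove that
\begin{equation}\label{eq:bounds}
\sum_\pp\sum_{j\geq1}\bigl(m_\pp-(\nu+1)j\bigr)_+\ \leq\ \delta_\nu(\phi)\ \leq\ \sum_\pp\binom{m_\pp-\nu}{2}.
\end{equation}
For pencils and $\ell\geq d-2$, this reads
$$\sum_\pp\left\lfloor\frac{(m_\pp-1)^2}{4}\right\rfloor\ \leq\ \dim_\KK K_{1,\ell}/\Kadj_{1,\ell}\ \leq\ \sum_\pp\binom{m_\pp-1}{2}.$$
These bounds are optimal: for any prescribed list of multiplicities $\geq3$, every integer allowed by \eqref{eq:bounds} occurs for some $\phi$. In characteristic $0$ or $>\nu$, the lower bound is attained even when the analytic types of the singularities are prescribed (Theorem \ref{thm:sharp}). We do not determine the generators of $K_\nu$ of degree less than $\ell_\nu$.

\subsection*{A description by sheaves}
Fix $\nu$ with $1\leq\nu\leq d-2$. Let $Z$ be one of the surfaces in the sequence of blow-ups $Y\to\cdots\to\PP^2$, let $\psi:\PP^1\to Z$ be the lifting of $\phi$, and let $\Cc_Z$ be its image. We consider the evaluation map
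$$\varepsilon_Z:R_\nu\otimes\Oc_Z\longrightarrow\Mc_Z=\psi_*\Oc_{\PP^1}(\nu)$$
and its kernel $\Kc_Z$. The subscript is omitted when $Z=\PP^2$.

Given $z\in\Cc_Z$, choose the coordinates so that $X_2$ has no zero on $\psi^{-1}(z)$, and put $t=X_1/X_2$. Division by $X_2^\nu$ identifies $R_\nu$ with the span of $1,t,\ldots,t^\nu$, and the stalk $\Mc_{Z,z}$ with the semi-local ring of $\PP^1$ at $\psi^{-1}(z)$.

\begin{proposition}\label{prop:sheaves}
We have $K_{\nu,\ell}=H^0(\PP^2,\Kc(\ell))$ and $\Kadj_{\nu,\ell}=H^0(Y,\Kc_Y(\ell H-W_\nu))$. If $\Cc_Z$ has multiplicity $m$ at $z$, then $1,t,\ldots,t^{m-1}$ is a minimal system of generators of $\Mc_{Z,z}$ over $\Oc_{Z,z}$. In particular, $\varepsilon_Z$ is surjective at $z$ if and only if $m\leq\nu+1$.
\end{proposition}
\begin{proof}
The first equality is the definition of $K$. The second holds because $\Mc_Y(-W_\nu)\to\Mc_Y$ is injective, $\Cc_Y$ not being a component of $W_\nu$. Finally, $\psi$ is the normalization of $\Cc_Z$, so its fiber over $z$ has length $m$. The ring of this fiber is therefore the quotient of $\KK[t]$ by a polynomial of degree $m$, and Nakayama's lemma applies.
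\end{proof}

Thus the cokernel of $\varepsilon:R_\nu\otimes\Oc_{\PP^2}\to\Mc$ has finite support. We define $\delta_\nu(\phi)$ to be its length.

\section{Determinantal inertia forms}\label{sec:det}

The inertia forms of \cite{Buse} are minors of matrices built from $p$ and $q$. In order to follow them through a blow-up, we first describe the module they generate without reference to a particular matrix.

\subsection{The Cramer subsheaf}
On a noetherian scheme, let $\varepsilon:\Vc\to\Mc$ be a map from a vector bundle to a coherent sheaf. Locally, we can choose an exact sequence
\begin{equation}\label{eq:pres}
\Fc\xrightarrow{\ \Phi=(\Phi_1,\Phi_2)\ }\Vc\oplus\Gc\longrightarrow\Mc\longrightarrow0
\end{equation}
in which $\Fc$ and $\Gc$ are vector bundles and the second map extends $\varepsilon$. Then $\ker\varepsilon=\Phi_1(\ker\Phi_2)$, and $\varepsilon$ and $\Phi_2$ have the same cokernel. Let $f$ be the rank of $\Gc$. The Buchsbaum--Rim complex of $\Phi_2$ is
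$$\cdots\to\Fc_1\to\Fc_0\to\Fc\xrightarrow{\Phi_2}\Gc,\qquad
\Fc_i=\bigwedge^{f+1+i}\Fc\otimes(\Sym^i\Gc)^\vee\otimes\Bigl(\bigwedge^f\Gc\Bigr)^\vee .$$
It is exact wherever $\Phi_2$ is surjective \cite[\S A2.6]{Eis}.

We call the image of $\Fc_0\to\Fc\xrightarrow{\Phi_1}\Vc$ the \emph{Cramer subsheaf} $\Dc(\varepsilon)$. In local bases, write $\Phi$ as a matrix with $f+1$ rows, the first one having its entries in $\Vc$. Then $\Dc(\varepsilon)$ is generated by the $(f+1)$-minors of this matrix.

\begin{lemma}\label{lem:cramer}
The sheaf $\Dc(\varepsilon)$ does not depend on \eqref{eq:pres}, and hence is defined globally. It is contained in $\ker\varepsilon$, with equality wherever $\varepsilon$ is surjective. If $\Phi$ is injective, then the complex
\begin{equation}\label{eq:BR}
\cdots\to\Fc_2\to\Fc_1\to\Fc_0\to\Dc(\varepsilon)\to0
\end{equation}
is exact wherever $\varepsilon$ is surjective.
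\end{lemma}
\begin{proof}
The first assertion is proved as for Fitting ideals. We work over a ring $O$, with modules $V,G,M$, the first two being free. Let $L$ be the kernel of $V\oplus G\to M$. Then $\Dc(\varepsilon)$ is the image of
$$\bigwedge^{f+1}L\to\bigwedge^{f+1}(V\oplus G)\to V\otimes\bigwedge^fG\simeq V,$$
so it depends only on the map $G\to M$. Add to $G$ a basis vector $g$ with an arbitrary image in $M$. The module $L$ becomes $L\oplus O(g-w)$ for some $w\in V\oplus G$. An element of its $(f+2)$-th exterior power has the form $\alpha+\beta\wedge(g-w)$, with $\alpha\in\bigwedge^{f+2}L$ and $\beta\in\bigwedge^{f+1}L$. Its component in $V\otimes\bigwedge^{f+1}(G\oplus Og)$ is that of $\beta\wedge g$, so $\Dc(\varepsilon)$ is unchanged. Any two choices $G$ and $G'$ therefore give the same result as $G\oplus G'$.

The other assertions follow from the exactness of the Buchsbaum--Rim complex, since $\Phi_1$ maps $\ker\Phi_2$ onto $\ker\varepsilon$, and does so bijectively if $\Phi$ is injective.
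\end{proof}

We will write $\Dc_Z=\Dc(\varepsilon_Z)\subset\Kc_Z$, and $\Dc=\Dc_{\PP^2}$.

\subsection{A presentation matrix}
Set
$$e=(\nu-\mu+1)_++(\nu-d+\mu+1)_+,\qquad f=\ell_\nu-2 .$$
By the Hilbert--Burch resolution of $(g_1,g_2,g_3)$, these are the dimensions of the kernel and of the cokernel of $R_\nu\otimes A_1\to R_{\nu+d}$.

Since $\nu<d$, the $A$-module $M=\bigoplus_{\ell\geq0}R_{\nu+\ell d}$ equals $\bigoplus_{\ell\in\ZZ}H^0(\Mc(\ell))$. It is therefore Cohen--Macaulay of dimension 2, and its quotient by two general linear forms has Hilbert function $(\nu+1,d-\nu-1,0,\ldots)$. So $M$ has projective dimension 1 and regularity 1, and its minimal resolution is
\begin{equation}\label{eq:res}
0\to A(-1)^e\oplus A(-2)^{d-\nu-1}\xrightarrow{\ \Phi\ }(R_\nu\otimes A)\oplus A(-1)^f\to M\to0 .
\end{equation}
Written with $f+1$ rows, the matrix of $\Phi$ has the form
\begin{equation}\label{eq:matrix}
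\left(\begin{array}{c|c}
L_1\ \cdots\ L_e & B_1\ \cdots\ B_{d-\nu-1}\\ \hline
0&\Lambda
\end{array}\right),
\end{equation}
where the $L_i$'s are a basis of $K_{\nu,1}$, the $B_j$'s lie in $R_\nu\otimes A_2$, and the entries of $\Lambda$ lie in $A_1$.

\begin{definition}
The $(f+1)$-minors of \eqref{eq:matrix} are the \emph{determinantal moving curves} of degree $\nu$. The $A$-module they generate is denoted by $\Kdet_\nu\subset K_\nu$.
\end{definition}

The sheaf associated to $\Kdet_\nu$ is $\Dc$. A minor that involves none of the $L_i$'s has degree $\ell_\nu$ in the $T_i$'s. The other non-zero minors, which exist only if $\nu\geq\mu$, lie in $(p,q)$ and have degree $\ell_\nu-1$.

To compare with \cite{Buse}, let $\Sigma_\nu$ be the $(d-\nu-1)\times f$ Sylvester matrix of the map
$$(R_{d-\mu-\nu-2}\oplus R_{\mu-\nu-2})\otimes A(-1)\to R_{d-\nu-2}\otimes A:(a,b)\mapsto ap+bq .$$
By the \emph{Cramer vectors} of its transpose ${}^t\Sigma_\nu$ we mean the elements of its kernel formed with the signed maximal minors of $f+1$ of its columns. Put $B=(R\otimes A)/(p,q)$ and $\overline K=K/(p,q)$. We use the following two facts.
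\begin{itemize}
\item The $A$-module $\overline K_{d-2}$ is free of rank one, and multiplication in $B$ gives an isomorphism $\overline K_\nu\simeq\mathrm{Hom}_A(B_{d-\nu-2},\overline K_{d-2})\simeq\ker{}^t\Sigma_\nu$. This is Jouanolou's duality; see \cite{Jou96} or \cite[\S 2.1]{Buse}.
\item Under this duality, the module generated by the inertia forms of degree $\nu$ in \cite[Theorems 2.2, 2.5 and 2.9]{Buse} corresponds to the module generated by the Cramer vectors. This is shown in the proofs of these theorems, and does not involve their depth conditions.
\end{itemize}

\begin{proposition}\label{prop:compare}
The bases in \eqref{eq:res} can be chosen so that $\Lambda={}^t\Sigma_\nu$. The image of $\Kdet_\nu$ in $\overline K_\nu$ is the module generated by Bus\'e's inertia forms of degree $\nu$.
\end{proposition}
\begin{proof}
The graph of $\phi$ is the complete intersection of $p$ and $q$ in $\PP^1\times\PP^2$. Let $\mathcal I$ be its ideal sheaf and let $\rho$ be the projection to $\PP^2$. The object $\mathbf R\rho_*\mathcal I(\nu,0)$ is represented by the two-term complex $\varepsilon$, hence by the two-term complex $\Phi_2=(0\ \ \Lambda)$.

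It can also be computed from the Koszul resolution
$$0\to\Oc(\nu-d,-2)\to\Oc(\nu-\mu,-1)\oplus\Oc(\nu-d+\mu,-1)\to\mathcal I(\nu,0)\to0 .$$
The derived images of the first two terms are $R_{d-\nu-2}^\vee\otimes\Oc(-2)[-1]$ and $\Oc(-1)^e\oplus\Oc(-1)^f[-1]$. Line bundles on $\PP^2$ have no $H^1$, so the map between them reduces to ${}^t\Sigma_\nu$. Its cone is the two-term complex $(0\ \ {}^t\Sigma_\nu)$.

There are no higher Ext groups among the sheaves $\Oc(-1)$ and $\Oc(-2)$, so these two complexes are homotopy equivalent. Being minimal, they are isomorphic. We may thus assume that $\Lambda={}^t\Sigma_\nu$, and that the projection
$$\partial:K_\nu\simeq\ker\Phi_2\to R_{d-\nu-2}^\vee\otimes A(-2)$$
is the connecting map of the Koszul resolution. Connecting maps commute with multiplication by elements of $R$, and for $\nu=d-2$ the map $\partial$ induces an isomorphism $\overline K_{d-2}\simeq A(-2)$. Hence $\partial$ induces Jouanolou's duality, up to a non-zero constant. It sends the minors that involve no $L_i$ to the Cramer vectors, and the other minors to zero.
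\end{proof}

In particular, $\delta_\nu(\phi)$ is the length of the cokernel sheaf of ${}^t\Sigma_\nu$. The hypotheses of \cite[Corollaries 4.10 and 4.11]{Buse} say precisely that $\delta_1(\phi)=0$.

\subsection{Vanishing of cohomology}
The complex \eqref{eq:BR} need not be exact, but its homology has finite support. As in the work of Gruson, Lazarsfeld and Peskine \cite{GLP}, this suffices to control cohomology.

\begin{proposition}\label{prop:vanishing}
For $\ell\geq\ell_\nu-1$, the sheaves $\Dc(\ell)$ and $\Kc(\ell)$ have no higher cohomology. For $\ell\geq\ell_\nu$, we have $H^0(\Dc(\ell))=\Kdet_{\nu,\ell}$.
\end{proposition}
\begin{proof}
Consider the complex \eqref{eq:BR} given by \eqref{eq:res}. Its term $\Fc_i$ is a sum of line bundles $\Oc(-a)$ with
$$a\leq2(f+1+i)-i-f=\ell_\nu+i .$$
So $H^1(\Fc_i(\ell))=0$ for all $\ell$, and $H^2(\Fc_i(\ell))=0$ for $\ell\geq\ell_\nu+i-2$. Let $\Bc_i\subset\Zc_i\subset\Fc_i$ be the boundaries and the cycles. By Proposition \ref{prop:sheaves} and Lemma \ref{lem:cramer}, $\Zc_i/\Bc_i$ has finite support, so $H^j(\Bc_i(\ell))\to H^j(\Zc_i(\ell))$ is onto for $j\geq1$. Since $\Bc_i$ is a quotient of $\Fc_{i+1}$, we get
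$$H^2(\Zc_i(\ell))=0\quad\text{for }\ell\geq\ell_\nu+i-1 .$$

Now $H^1(\Dc(\ell))$ embeds in $H^2(\Zc_0(\ell))$, and $H^2(\Dc(\ell))$ is a quotient of $H^2(\Fc_0(\ell))$. Both vanish for $\ell\geq\ell_\nu-1$. The same follows for $\Kc$, because $\Kc/\Dc$ has finite support.

For $\ell\geq\ell_\nu$, the group $H^1(\Bc_0(\ell))$ embeds in $H^2(\Zc_1(\ell))=0$. Hence $H^1(\Zc_0(\ell))=0$, and $H^0(\Fc_0(\ell))\to H^0(\Dc(\ell))$ is onto. The image of this map is $\Kdet_{\nu,\ell}$.
\end{proof}

\section{Adjoint moving curves}\label{sec:adj}

We now relate $\Dc$ to the surface $Y$, one blow-up at a time. An induction of this kind is used in \cite{BD} to factor the invariant factors of the Sylvester matrix restricted to the curve. The next lemma is in the spirit of Zariski's theory of contracted ideals \cite[Chapter 14]{HS}.

\subsection{The effect of a blow-up}

\begin{lemma}\label{lem:blowup}
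Let $\sigma:Z'\to Z$ be one of the blow-ups composing $\pi$, with center $z$ and exceptional curve $E$. Let $m$ be the multiplicity of $\Cc_Z$ at $z$, and set $n=(m-\nu)_+$. Then
$$\sigma_*\bigl(\Dc_{Z'}(-nE)\bigr)=\Dc_Z\ \text{ in }R_\nu\otimes\Oc_Z,\qquad R^1\sigma_*\bigl(\Dc_{Z'}(-nE)\bigr)=0 .$$
\end{lemma}
\begin{proof}
We may replace $Z$ by the spectrum of $O=\Oc_{Z,z}$. Recall that $\sigma_*\Oc_{Z'}=\Oc_Z$, that $R^1\sigma_*$ vanishes on $\Oc_{Z'}$ and on $\Oc_{Z'}(E)$, and that $R^2\sigma_*$ vanishes on all coherent sheaves.

If $m\leq\nu$, then $\varepsilon_Z$ and $\varepsilon_{Z'}$ are surjective, so $\Dc_Z=\Kc_Z$ and $\Dc_{Z'}=\Kc_{Z'}$. Both assertions follow by applying $\sigma_*$ to the exact sequence $0\to\Kc_{Z'}\to R_\nu\otimes\Oc_{Z'}\to\Mc_{Z'}\to0$.

Assume that $m\geq\nu+1$. The module $\Mc_{Z,z}$ has depth 1, so its generators $1,t,\ldots,t^{m-1}$ give a minimal resolution
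$$0\to O^m\xrightarrow{\ \Phi\ }O^m\to\Mc_{Z,z}\to0 .$$
Since $\psi$ is birational onto its image, $\det\Phi$ is an equation of $\Cc_Z$. The entries of $\Phi$ vanish at $z$, so $\sigma^*\Phi$ factors as
$$\Oc_{Z'}^m\hookrightarrow\Oc_{Z'}(E)^m\xrightarrow{\ \Phi'\ }\Oc_{Z'}^m,$$
and the divisor of $\det\Phi'$ is $\sigma^*\Cc_Z-mE=\Cc_{Z'}$.

We claim that $\Phi'$ is a presentation of $\Mc_{Z'}$. The surjection $\Oc_{Z'}^m\to\Mc_{Z'}$ given by $1,t,\ldots,t^{m-1}$ vanishes on the image of $\Phi'$, because a local equation of $E$ is not a zero-divisor on $\Mc_{Z'}$. The resulting surjection $\mathrm{coker}\,\Phi'\to\Mc_{Z'}$ is an isomorphism at the generic point of $\Cc_{Z'}$, where both sides have length 1. Its source has projective dimension 1, hence no embedded point, and the claim follows.

Write $O^m=(R_\nu\otimes O)\oplus G$, where $G$ corresponds to $t^{\nu+1},\ldots,t^{m-1}$ and has rank $n-1$. By Lemma \ref{lem:cramer}, we can compute $\Dc_Z$ from $\Phi$ and $\Dc_{Z'}$ from $\Phi'$. Thus $\Dc_Z$ is the image of a map $\gamma:\bigwedge^nO^m\to R_\nu\otimes O$ given by $n$-minors of $\Phi$. The complex \eqref{eq:BR} of $\Phi'$, twisted by $-nE$, ends with
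$$\bigwedge^{n+1}\Oc_{Z'}^m\otimes G^\vee\otimes\Oc_{Z'}(E)\xrightarrow{\ \beta\ }\bigwedge^n\Oc_{Z'}^m\xrightarrow{\ \sigma^*\gamma\ }\Dc_{Z'}(-nE)\to0 .$$
The surjectivity of the last map gives the vanishing of $R^1\sigma_*(\Dc_{Z'}(-nE))$.

Moreover, $R^1\sigma_*(\mathrm{im}\,\beta)=0$, since $\mathrm{im}\,\beta$ is a quotient of a sum of copies of $\Oc_{Z'}(E)$. The sheaf $\ker(\sigma^*\gamma)/\mathrm{im}\,\beta$ has finite support, so $R^1\sigma_*(\ker\sigma^*\gamma)=0$ as well. Therefore $\gamma$ maps $\bigwedge^nO^m$ onto $\sigma_*(\Dc_{Z'}(-nE))$.
\end{proof}

\subsection{Moving curves of degree $\nu$}
We denote by
$$\chi_{\nu,\ell}=(\nu+1)\binom{\ell+2}{2}-(\nu+\ell d+1)$$
the difference between the dimensions of $R_\nu\otimes A_\ell$ and $R_{\nu+\ell d}$.

\begin{theorem}[$1\leq\nu\leq d-2$]\label{thm:main}
The following statements hold for every birational parametrization $\phi$.
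\begin{itemize}
\item[\rm(i)] The module $\Kadj_\nu$ is the saturation of $\Kdet_\nu\subset R_\nu\otimes A$ with respect to $(T_1,T_2,T_3)$, and $\Kadj_{\nu,\ell}=\Kdet_{\nu,\ell}$ for all $\ell\geq\ell_\nu$.
\item[\rm(ii)] For all $\ell\geq\ell_\nu-1$,
\begin{align*}
\dim_\KK K_{\nu,\ell}&=\chi_{\nu,\ell}+\delta_\nu(\phi),\\
\dim_\KK\Kadj_{\nu,\ell}&=\chi_{\nu,\ell}-(\nu-1)\sum_\pp\binom{m_\pp-\nu}{2}.
\end{align*}
\item[\rm(iii)] If $h\in A_1$ vanishes at no singular point of $\Cc$, then $K_{\nu,\ell}=\Kadj_{\nu,\ell}+hK_{\nu,\ell-1}$ for all $\ell\geq\ell_\nu$.
\end{itemize}
\end{theorem}
\begin{proof}
The curve $\Cc_Y$ is smooth, so $\varepsilon_Y$ is surjective and $\Dc_Y=\Kc_Y$. Apply Lemma \ref{lem:blowup} to each blow-up, starting from the last one. The projection formula and the Leray spectral sequence give
\begin{equation}\label{eq:push}
\pi_*\bigl(\Kc_Y(-W_\nu)\bigr)=\Dc,\qquad R^i\pi_*\bigl(\Kc_Y(-W_\nu)\bigr)=0\ \text{ for }i>0 .
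\end{equation}
By Proposition \ref{prop:sheaves}, it follows that $\Kadj_{\nu,\ell}=H^0(\Dc(\ell))$ for all $\ell$. Together with Proposition \ref{prop:vanishing}, this proves (i).

For $\ell\geq\ell_\nu-1$, Proposition \ref{prop:vanishing} shows that the two dimensions in (ii) are the Euler characteristics of $\Kc(\ell)$ and $\Dc(\ell)$. The first formula then comes from the exact sequence
$$0\to\Kc\to R_\nu\otimes\Oc_{\PP^2}\to\Mc\to\mathrm{coker}\,\varepsilon\to0 .$$
For the second, put $n_\pp=(m_\pp-\nu)_+$. By \eqref{eq:push}, the surjectivity of $\varepsilon_Y$ and the Riemann--Roch formula,
\begin{align*}
\chi(\Dc(\ell))&=(\nu+1)\,\chi\bigl(\Oc_Y(\ell H-W_\nu)\bigr)-\chi\Bigl(\Oc_{\PP^1}\bigl(\nu+\ell d-\textstyle\sum_\pp m_\pp n_\pp\bigr)\Bigr)\\
&=\chi_{\nu,\ell}-\sum_\pp\left((\nu+1)\binom{n_\pp+1}{2}-m_\pp n_\pp\right).
\end{align*}
Since $m_\pp n_\pp=(n_\pp+\nu)n_\pp$, the term indexed by $\pp$ equals $(\nu-1)\binom{n_\pp}{2}$.

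Finally, for $\ell\geq\ell_\nu-1$ the vanishing of $H^1(\Dc(\ell))$ identifies $K_{\nu,\ell}/\Kadj_{\nu,\ell}$ with $H^0((\Kc/\Dc)(\ell))$. The sheaf $\Kc/\Dc$ is supported at singular points of $\Cc$, so multiplication by $h$ is bijective on it. This proves (iii).
\end{proof}

Formula \eqref{eq:codim} follows from (ii). Its right side is a sum of non-negative terms, and Proposition \ref{prop:sheaves} tells when $\delta_\nu(\phi)$ vanishes. Multiplicities do not increase under blow-up, so we obtain the following criterion.

\begin{corollary}[$1\leq\nu\leq d-2$]\label{cor:iff}
The following conditions are equivalent:
\begin{itemize}
\item[\rm(a)] every element of $K_\nu$ is adjoint;
\item[\rm(b)] every element of $K_{\nu,\ell}$ is adjoint, for one value of $\ell\geq\ell_\nu-1$;
\item[\rm(c)] the determinantal moving curves generate $K_\nu$ in all degrees $\geq\ell_\nu$;
\item[\rm(d)] $\Cc$ has no point of multiplicity $\geq\nu+2$.
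\end{itemize}
\end{corollary}

\subsection{The case $\nu=1$}
We have $\chi_{1,\ell}=\ell(\ell-d+3)$. Also, $\ell_1=d-1$ if $\mu=1$, and $\ell_1=d-2$ if $\mu\geq2$. So \eqref{eq:codim} gives the next statement, which contains \cite[Conjecture 2.7]{CD15}.

\begin{corollary}[$\mu\geq1$]\label{cor:CD}
For all $\ell\geq d-2$, the adjoint pencils form a subspace of $K_{1,\ell}$ of dimension $\ell(\ell-d+3)$ and of codimension $\delta_1(\phi)$.
\end{corollary}

Assume now that $\mu\geq2$, and let $\SRes_0,\ldots,\SRes_{d-2}\in A_{d-2}$ be the first-order subresultants of $p$ and $q$. By \cite[\S 3.4]{Buse}, Bus\'e's inertia forms of degree 1 are, up to sign, the pencils
\begin{equation}\label{eq:pencils}
X_1\SRes_i-X_2\SRes_{i+1},\qquad i=0,\ldots,d-3 .
\end{equation}
Since $K_1=\overline K_1$, they generate $\Kdet_1$ by Proposition \ref{prop:compare}.

\begin{corollary}[$\mu\geq2$]\label{cor:cox}
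The pencils \eqref{eq:pencils} generate the module of all the adjoint pencils following $\phi$. The space $K_{1,d-3}$ has dimension $\delta_1(\phi)$ and, with $h$ as in Theorem \ref{thm:main},
$$K_{1,\ell}=\Kadj_{1,\ell}\oplus h^{\ell-d+3}K_{1,d-3}\quad\text{for all }\ell\geq d-3 .$$
In particular, the minimal generators of $K$ of bi-degree $(1,d-2)$ can be chosen among the adjoint pencils \eqref{eq:pencils}, and there is no minimal generator of bi-degree $(1,\ell)$ with $\ell\geq d-1$.
\end{corollary}
\begin{proof}
Since $\chi_{1,d-3}=0$, Theorem \ref{thm:main}(ii) gives the dimension of $K_{1,d-3}$ and shows that $\Kadj_{1,d-3}=0$. The torsion-free module $\Kadj_1$ then vanishes in all degrees $\leq d-3$, so it equals $\Kdet_1$ by (i). The decomposition follows from (iii), and it is direct by a count of dimensions.
\end{proof}

The same pencils account for all the moving curves whose coefficients are adjoints in the usual sense, whatever their degree in $X_1,X_2$.

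\begin{corollary}[$\mu\geq2$]
The ideal spanned by the moving curves following $\phi$ whose coefficients are adjoints of index $1$ is generated by the equation of $\Cc$ and the pencils \eqref{eq:pencils}.
\end{corollary}
\begin{proof}
Let $c\in R$ be an equation of the restriction of $W_1$ to $\Cc_Y\simeq\PP^1$. The divisor $\ell H-W_1-\Cc_Y$ is equivalent to $(\ell-d)H+\sum_\pp E_\pp$, which has no $H^1$. So every multiple of $c$ of degree $\ell d$ is of the form $G(g)=G(g_1,g_2,g_3)$ for an adjoint $G\in A_\ell$.

Let $P=\sum_iG_iX_1^{k-i}X_2^i\in K_{k,\ell}$ have adjoint coefficients. We use induction on $k$. The case $k=0$ is clear, and the case $k=1$ is Corollary \ref{cor:cox}. For $k\geq2$, write $G_i(g)=ch_i$. From $\sum_ih_iX_1^{k-i}X_2^i=0$ we see that $X_2$ divides $h_0$. Choose an adjoint $G$ with $G(g)=-cX_1h_0/X_2$. Then $X_1G_0+X_2G\in\Kadj_1$ and
$$P-X_1^{k-1}(X_1G_0+X_2G)=X_2P',$$
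where $P'\in K_{k-1,\ell}$ has adjoint coefficients.
\end{proof}

\section{The invariant $\delta_\nu$}\label{sec:delta}

It remains to find which values $\delta_\nu(\phi)$ can take, and this is mainly a local question. By a \emph{singularity} we mean a reduced ring $O=\KK[[x,y]]/(F)$ of dimension 1. We write $\mm$ for its maximal ideal and $\Ot$ for its normalization. An element $t\in\Ot$ is a \emph{coordinate} if its values $t_i$ at the closed points are distinct and $t-t_i$ is a uniformizer on the $i$-th branch, so that $\Ot=\prod_i\KK[[t-t_i]]$. For $\nu\geq1$ we set
$$\delta_\nu(O,t)=\dim_\KK\Ot/(O+Ot+\cdots+Ot^\nu).$$
Then $\delta_\nu(\phi)$ is the sum of these numbers over the completed local rings of $\Cc$ at its singular points in $\PP^2$. At each of them, $t$ is any affine coordinate of $\PP^1$ that is finite on the fiber. We also set
$$a_\nu(m)=\sum_{j\geq1}\bigl(m-(\nu+1)j\bigr)_+,\qquad b_\nu(m)=\binom{m-\nu}{2}.$$
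In the local statements, $\pp$ runs over the singular points of $O$, including the infinitely near ones.

\subsection{Bounds in terms of the multiplicities}
The next theorem implies \eqref{eq:bounds}. Its proof uses Northcott's first neighbourhood ring \cite{Nor}, as in the classical computation of $\dim_\KK\Ot/O$.

\begin{theorem}\label{thm:bounds}
For every singularity $O$ and every coordinate $t$,
$$\sum_\pp a_\nu(m_\pp)\leq\delta_\nu(O,t)\leq\sum_\pp b_\nu(m_\pp).$$
\end{theorem}
\begin{proof}
Let $m$ be the multiplicity of $O$. Choose $x$ so that $\mm\Ot=x\Ot$, and put $z=y/x\in\Ot$. The ring $O'=O[z]$ is the product of the complete local rings of the strict transform, and $t$ induces a coordinate on each of them. Set
$$N=\sum_{i=0}^\nu Ot^i,\qquad N'=\sum_{i=0}^\nu O't^i .$$
By induction on the number of blow-ups, it is enough to prove that $a_\nu(m)\leq\dim N'/N\leq b_\nu(m)$.

The $O$-modules $N_j=N+zN+\cdots+z^jN$ increase from $N$ to $N'$ and satisfy $\mm N_j=xN_{j+1}$. They have finite colength in $\Ot$, so $\dim N_j/xN_j=\dim\Ot/x\Ot=m$. Let $h_j=\dim N_j/\mm N_j$. The inclusions $xN_j\subset xN_{j+1}\subset N_j$ show that $\dim N_{j+1}/N_j=m-h_j$, whence
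$$\dim N'/N=\sum_{j\geq0}(m-h_j).$$
Since $N_j$ is generated by $(\nu+1)(j+1)$ elements, we have $h_j\leq\min(m,(\nu+1)(j+1))$. This gives the lower bound.

For the upper bound, let $V_j$ be the image of $N_j$ in the $m$-dimensional space $N'/xN'$. We have $h_j\geq\dim V_j$, because $\mm N_j\subset xN'$. As $t$ is a coordinate, $1,t,\ldots,t^{m-1}$ are independent in $\Ot/x\Ot$, so $\dim V_0\geq\min(m,\nu+1)$. Since $V_{j+1}=V_j+zV_j$, the sequence $(V_j)$ increases strictly until it becomes constant, and its union is $N'/xN'$. Hence $h_j\geq\min(m,\nu+1+j)$, and
$$\dim N'/N\leq\sum_{j\geq0}(m-\nu-1-j)_+=b_\nu(m).$$
This completes the proof.
\end{proof}

The two bounds agree when all the multiplicities are at most $\nu+2$. For instance, if $\Cc$ has only double and triple points, then the codimension in Corollary \ref{cor:CD} is the number of triple points, counting the infinitely near ones.

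For an example where they differ, take $\phi=(X_1^{10}:X_1^7X_2^3:X_2^{10})$. Its two singularities have multiplicities $(3,3,3)$ and $(7,3,3)$, so $14\leq\delta_1(\phi)\leq20$. Their semigroups are $\Gamma=\langle3,10\rangle$ and $\Gamma=\langle7,10\rangle$. Counting the non-negative integers outside $\Gamma\cup(\Gamma+1)$ gives $\delta_1(\phi)=3+13=16$. This agrees with Corollary \ref{cor:cox}: the equations in \cite[\S 1]{CD15} give $K_1\simeq A(-3)\oplus A(-7)$, so $\dim K_{1,7}=16$.

\subsection{General coordinates}
Fix an ideal $\bb\subset\Ot$ of finite colength that is contained in $O$ and in the square of the Jacobson radical of $\Ot$. Both $\delta_\nu(O,t)$ and the property of being a coordinate depend only on the class of $t$ in the vector space $\Ot/\bb$. We say that $t$ is \emph{general} if this class lies in a suitable dense open subset. A general $t$ is a coordinate.

We will use two classical formulas. Let $I\subset\KK[[x,y]]$ be an integrally closed ideal of finite colength, and let $e_\qq$ be its multiplicities at its base points $\qq$, proper or infinitely near. Let $m_\qq\geq0$ be the multiplicity of $O$ at $\qq$. Then
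\begin{equation}\label{eq:HD}
\dim\KK[[x,y]]/I=\sum_\qq\binom{e_\qq+1}{2},\qquad\dim\Ot/I\Ot=\sum_\qq e_\qq m_\qq .
\end{equation}
The first is the Hoskin--Deligne formula \cite[\S 14.5]{HS}. The second is Noether's intersection formula \cite[\S 3.3]{Casas}, applied to a general element of $I$.

\begin{theorem}\label{thm:generic}
Assume that $\KK$ has characteristic $0$ or $>\nu$. Then $\delta_\nu(O,t)=\sum_\pp a_\nu(m_\pp)$ for every singularity $O$ and every general $t\in\Ot$.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:bounds}, only the inequality $\leq$ needs proof. As in Terracini's lemma, we differentiate a relation satisfied by the generic element.

Let $\beta_1,\ldots,\beta_r$ be a basis of $\Ot/\bb$, and let $\LL=\KK(u_1,\ldots,u_r)$ be a field of rational functions. We denote extension of scalars by a subscript, and we set
$$t=\sum_ku_k\beta_k,\qquad N=\sum_{i=0}^\nu(O/\bb)_\LL\,t^i\subset(\Ot/\bb)_\LL .$$
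The general value $\delta$ of $\delta_\nu$ is the codimension of $N$ over $\LL$.

The ring $\Ot/\bb$ is a product of truncated polynomial rings in one variable, so every ideal of $(\Ot/\bb)_\LL$ is defined over $\KK$. Let $J\supset\bb$ be the ideal of $\Ot$ corresponding to the largest ideal contained in $N$. If $J=\Ot$ then $\delta=0$, so assume that $J\neq\Ot$. Put $S=\Ot/J$ and $S_0=O/(O\cap J)$. The image $\overline N$ of $N$ in $S_\LL$ has codimension $\delta$ and contains no non-zero ideal.

We claim that $1,t,\ldots,t^\nu$ are linearly independent over $(S_0)_\LL$ in $S_\LL$. Otherwise, let $P$ be a non-zero polynomial of least degree, with coefficients in $(S_0)_\LL$, such that $P(t)=0$. Then $1\leq\deg P\leq\nu$. The derivation $\partial/\partial u_k$ acts on $S_\LL$ and preserves $(S_0)_\LL$. Applying it to the relation $P(t)=0$, we find
$$\beta_kP'(t)=-\frac{\partial P}{\partial u_k}(t)\in\overline N\qquad(k=1,\ldots,r).$$
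So $\overline N$ contains the ideal generated by $P'(t)$, which forces $P'(t)=0$. But $P'\neq0$ by the assumption on the characteristic, and this contradicts the choice of $P$.

It follows that $\delta=\dim S-(\nu+1)\dim S_0$. Let $I$ be the inverse image of $J$ in $\KK[[x,y]]$. It is integrally closed, because every ideal of $\Ot$ is. Since $S_0=\KK[[x,y]]/I$ and $I\Ot\subset J$, the formulas \eqref{eq:HD} give
$$\delta\leq\sum_\qq\left(e_\qq m_\qq-(\nu+1)\binom{e_\qq+1}{2}\right)=\sum_\qq\sum_{j=1}^{e_\qq}\bigl(m_\qq-(\nu+1)j\bigr)\leq\sum_\qq a_\nu(m_\qq).$$
The points with $m_\qq\leq1$ contribute nothing to the last sum, and the theorem follows.
\end{proof}

\begin{remark}
The assumption on the characteristic cannot be dropped. In characteristic 2, take $\nu=2$ and $O=\KK[[s^6,s^8+s^{13}]]\subset\Ot=\KK[[s]]$. The multiplicities are $6,2,2,\ldots$, so the lower bound is 3. For any coordinate $t$, we have $\Ot=\KK[[s^2]]\oplus t\,\KK[[s^2]]$ and $t^2\in\KK[[s^2]]$. The ring $O_0=\KK[[s^6,s^8]]$ contains $s^{12}\KK[[s^2]]$, and $O\subset O_0+s^{12}\Ot$. Therefore
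$$O+Ot+Ot^2\subset(O_0+O_0t^2)\oplus tO_0 .$$
Now $O_0$ has colength 3 in $\KK[[s^2]]$, and $\KK[[s^2]]$ needs three generators over $O_0$. Hence $\delta_2(O,t)\geq4$.
\end{remark}

\subsection{Ordinary singularities}
The characteristic is again arbitrary.

\begin{proposition}\label{prop:ordinary}
Let $m\geq2$. Every integer between $a_\nu(m)$ and $b_\nu(m)$ is equal to $\delta_\nu(O,t)$ for some ordinary $m$-fold point $O$ and some coordinate $t$.
\end{proposition}
\begin{proof}
Choose $(\lambda_1,\ldots,\lambda_m,\tau_1,\ldots,\tau_m)$ general in $\KK^{2m}$. Let $O$ be the union of the lines $y=\lambda_ix$, so that $\Ot=\KK[[x]]^m$. Denote by $\Pc_j$ the space of polynomials $P(\tau,\lambda)$ of degree $\leq\nu$ in $\tau$ and $\leq j$ in $\lambda$. For $t=(t_1,\ldots,t_m)\in\Ot$, the module $N=\sum_{i\leq\nu}Ot^i$ consists of the series
\begin{equation}\label{eq:series}
\sum_{j\geq0}x^j\bigl(P_j(t_1,\lambda_1),\ldots,P_j(t_m,\lambda_m)\bigr),\qquad P_j\in\Pc_j .
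\end{equation}
If the constant terms of the $t_i$'s are distinct, then $t+cx$ is a coordinate for a general $c\in\KK$, and it gives the same module $N$. So we may use any such $t$.

When the $t_i$'s are constants, the colength of $N$ is $\sum_j(m-r_j)$, where $r_j$ is the rank of the evaluation of $\Pc_j$ at the points $(t_i,\lambda_i)$. For $t=(\tau_1,\ldots,\tau_m)$ these points are general, so $r_j=\min(m,(\nu+1)(j+1))$ and the colength is $a_\nu(m)$. For $t=(\lambda_1,\ldots,\lambda_m)$ we have $r_j=\min(m,\nu+j+1)$, and the colength is $b_\nu(m)$.

We pass from the first choice to the second one branch at a time. For $1\leq s\leq m$ and $k\geq0$, let $w_s(k)$ be the colength of $N$ for
$$t=\bigl(\lambda_1,\ldots,\lambda_{s-1},\ \lambda_s+(\tau_s-\lambda_s)x^k,\ \tau_{s+1},\ldots,\tau_m\bigr).$$
Then $w_1(0)=a_\nu(m)$. For large $k$ we have $x^k\Ot\subset O$, so $w_s(k)=w_{s+1}(0)$ if $s<m$, and $w_m(k)=b_\nu(m)$. It therefore suffices to prove that $w_s(k+1)-w_s(k)\in\{0,1\}$.

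Let $\Pc_j'\subset\Pc_j$ be the subspace of polynomials vanishing at the $m-1$ points $(t_i,\lambda_i)$ with $i\neq s$. The projection of $N$ to the corresponding $m-1$ branches does not depend on $k$. Its kernel consists of the series \eqref{eq:series} with $P_j\in\Pc_j'$ for all $j$. So, up to a constant independent of $k$, the number $w_s(k)$ equals
\begin{equation}\label{eq:min}
\min\bigl\{\,j+\ord_xP(t_s,\lambda_s)\ :\ j\geq0,\ P\in\Pc_j'\,\bigr\}.
\end{equation}

Let $j_0$ be the least $j$ with $\Pc_j'\neq0$. A non-zero $P_0\in\Pc_{j_0}'$ is not divisible by $(\tau-\lambda)^2$, for otherwise $P_0/(\tau-\lambda)$ would lie in $\Pc_{j_0-1}'$. The space $\Pc_{j_0}'$ does not depend on $(\tau_s,\lambda_s)$. By generality, we can thus choose $P_0$ such that $P_0(\tau_s,\lambda_s)\neq0$ and such that $P_0(\tau,\lambda_s)$ vanishes to order at most 1 at $\tau=\lambda_s$. Then $\ord_xP_0(t_s,\lambda_s)\leq k$ for all $k\geq0$.

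Let $j_1\geq j_0$ be the least $j$ such that some element of $\Pc_j'$ does not vanish at $(\lambda_s,\lambda_s)$. For $k\geq1$, such an element has $\ord_xP(t_s,\lambda_s)=0$, while a polynomial vanishing at $(\lambda_s,\lambda_s)$ has $\ord_xP(t_s,\lambda_s)\geq k$. Hence \eqref{eq:min} equals $\min(j_1,j_0+k)$ for all $k\geq0$, and this increases by 0 or 1 at each step.
\end{proof}

\subsection{Curves with prescribed singularities}
We finally transfer these local examples to rational plane curves.

\begin{lemma}\label{lem:realize}
Let $O_1,\ldots,O_s$, with $s\geq1$, be singularities equipped with coordinates $t_1,\ldots,t_s$. For every large $d$, there exist a birational parametrization $\phi$ of degree $d$ and distinct points $\pp_1,\ldots,\pp_s\in\Cc$ with the following properties. The completed local ring of $\Cc$ at $\pp_k$ is isomorphic to $O_k$, in such a way that $X_1/X_2$ corresponds to $t_k$ plus a constant. All the other points of $\Cc$ have multiplicity at most $2$.
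\end{lemma}
\begin{proof}
After adding constants, we may assume that the sets of values of the $t_k$'s at the closed points are disjoint. Then $\prod_k\Ot_k$ is the completion of $\KK[t]$, with $t=X_1/X_2$, along a finite set $\Delta\subset\KK$. Choose $w\in\KK[t]$ with zero set $\Delta$ such that $w\Ot_k\subset\mm_k^2$ for all $k$. Choose also generators $x_k,y_k$ of $\mm_k$, and distinct points $\pp_k=(\alpha_k:\beta_k:1)$.

For $d\geq\deg w+2$, consider the affine space of triples of forms of degree $d$ such that
$$(g_1,g_2,g_3)(t,1)\equiv(\alpha_k+x_k,\ \beta_k+y_k,\ 1)\pmod{w\Ot_k}\quad\text{for all }k .$$
For every effective divisor $\xi$ of degree $\leq3$ on $\PP^1\setminus\Delta$, restriction maps this space onto $H^0(\Oc_\xi(d))^3$.

At a given point of $\PP^1\setminus\Delta$, having a base point is thus a condition of codimension 3, and being mapped to some $\pp_k$ is a condition of codimension 2. For $\deg\xi=3$, the condition that the restrictions of the $g_i$'s span a space of dimension $\leq1$ has codimension 4, while $\xi$ moves in a family of dimension 3. Hence a general triple defines a morphism $\phi$ such that $\phi^{-1}\{\pp_1,\ldots,\pp_s\}=\Delta$ and all the other fibers have length at most 2.

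In $\Ot_k$, the functions $g_1/g_3-\alpha_k$ and $g_2/g_3-\beta_k$ differ from $x_k$ and $y_k$ by elements of $\mm_k^2$. They therefore lie in $\mm_k$ and generate it, so the completed local ring of $\Cc$ at $\pp_k$ is the subring $O_k$ of $\Ot_k$. As this subring has finite colength, $\phi$ is birational onto $\Cc$. The multiplicity of each point of $\Cc$ is then the length of its fiber.
\end{proof}

For $\nu\geq1$, points of multiplicity 2 contribute neither to $\delta_\nu(\phi)$ nor to the bounds \eqref{eq:bounds}. Combining Lemma \ref{lem:realize} with Proposition \ref{prop:ordinary} and with Theorem \ref{thm:generic}, we obtain the following.

\begin{theorem}[$\nu\geq1$]\label{thm:sharp}
The bounds \eqref{eq:bounds} are optimal in the following two senses.
\begin{itemize}
\item[\rm(i)] Let $m_1,\ldots,m_s\geq3$. Consider all the birational parametrizations for which this is the list of the multiplicities $m_\pp\geq3$. The values of $\delta_\nu(\phi)$ on this family are exactly the integers between $\sum_ka_\nu(m_k)$ and $\sum_kb_\nu(m_k)$, and each of them occurs in every large degree.
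\item[\rm(ii)] Assume that $\KK$ has characteristic $0$ or $>\nu$, and let $O_1,\ldots,O_s$ be arbitrary singularities. In every large degree there is a rational plane curve with these singularities, and no other point of multiplicity $\geq3$, for which the lower bound in \eqref{eq:bounds} is attained.
\end{itemize}
\end{theorem}

This also shows that, for $\nu=1$ and $\mu\geq2$, the range $\ell\geq d-3$ in \eqref{eq:codim} cannot be enlarged. Take a curve of large degree with one triple point and otherwise only double points. It has no point of multiplicity $d-1$, so $\mu\geq2$ \cite[Lemma 4.2]{Buse}. By Corollary \ref{cor:cox}, $K_{1,d-3}$ has dimension $\delta_1(\phi)=1$. This forces $K_{1,d-4}=0$, so \eqref{eq:codim} fails for $\ell=d-4$.

\begin{thebibliography}{KPU17}

\bibitem[BD12]{BD}
Laurent Bus\'e and Carlos D'Andrea.
\newblock Singular factors of rational plane curves.
\newblock {\em J. Algebra}, 357:322--346, 2012.

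\bibitem[Bus09]{Buse}
Laurent Bus\'e.
\newblock On the equations of the moving curve ideal of a rational algebraic plane curve.
\newblock {\em J. Algebra}, 321(8):2317--2344, 2009. arXiv:0712.2671.

\bibitem[CA00]{Casas}
Eduardo Casas-Alvero.
\newblock {\em Singularities of plane curves}, volume 276 of {\em London Mathematical Society Lecture Note Series}.
\newblock Cambridge University Press, 2000.

\bibitem[CD14]{CD14}
Teresa Cortadellas Ben\'itez and Carlos D'Andrea.
\newblock Minimal generators of the defining ideal of the Rees algebra associated with a rational plane parametrization with $\mu=2$.
\newblock {\em Canad. J. Math.}, 66(6):1225--1249, 2014. arXiv:1301.6286.

\bibitem[CD15]{CD15}
Teresa Cortadellas Ben\'itez and Carlos D'Andrea.
\newblock The Rees algebra of a monomial plane parametrization.
\newblock {\em J. Symbolic Comput.}, 70:71--105, 2015. arXiv:1311.5488.

\bibitem[Cox08]{Cox}
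David~A. Cox.
\newblock The moving curve ideal and the Rees algebra.
\newblock {\em Theoret. Comput. Sci.}, 392(1-3):23--36, 2008.

\bibitem[Eis95]{Eis}
David Eisenbud.
\newblock {\em Commutative algebra with a view toward algebraic geometry}, volume 150 of {\em Graduate Texts in Mathematics}.
\newblock Springer, 1995.

\bibitem[GLP83]{GLP}
Laurent Gruson, Robert Lazarsfeld, and Christian Peskine.
\newblock On a theorem of Castelnuovo, and the equations defining space curves.
\newblock {\em Invent. Math.}, 72(3):491--506, 1983.

\bibitem[HS06]{HS}
Craig Huneke and Irena Swanson.
\newblock {\em Integral closure of ideals, rings, and modules}, volume 336 of {\em London Mathematical Society Lecture Note Series}.
\newblock Cambridge University Press, 2006.

\bibitem[Jou96]{Jou96}
Jean-Pierre Jouanolou.
\newblock R\'esultant anisotrope, compl\'ements et applications.
\newblock {\em Electron. J. Combin.}, 3(2):Research Paper 2, 1996.

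\bibitem[KPU17]{KPU}
Andrew Kustin, Claudia Polini, and Bernd Ulrich.
\newblock The bi-graded structure of symmetric algebras with applications to Rees rings.
\newblock {\em J. Algebra}, 469:188--250, 2017. arXiv:1301.7106.

\bibitem[Mad15]{Madsen}
Jeff Madsen.
\newblock Equations of Rees algebras of ideals in two variables.
\newblock Preprint arXiv:1511.04073, 2015.

\bibitem[Nor57]{Nor}
Douglas~G. Northcott.
\newblock On the notion of a first neighbourhood ring with an application to the $AF+B\Phi$ theorem.
\newblock {\em Proc. Cambridge Philos. Soc.}, 53:43--56, 1957.

\end{thebibliography}

\end{document}
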